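\documentclass[12pt]{article}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{subproof}{\par\noindent{\it Subproof}.\ }{\hfill$\lozenge$\par\medskip}

\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\T}{\mathcal{T}}

\title{\bf Induced forests on five vertices in triangle-free digraphs with large dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it dichromatic number} of a digraph is the least number of acyclic sets that cover its vertices.
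We show that every triangle-free oriented graph with dichromatic number greater than $36$ contains every oriented forest on five vertices as an induced subdigraph.
This proves a recent conjecture, the triangle-free five-vertex case of the directed Gy\'arf\'as--Sumner conjecture.
For all trees on five vertices other than the two antidirected paths, $36$ can be replaced by $12$.
\end{abstract}

\section{Introduction}

Which induced subgraphs are forced when a graph needs many colours but has no large clique?
By Erd\H{o}s's theorem on girth and chromatic number~\cite{Erd59}, a single forced graph must be a forest.
Gy\'arf\'as~\cite{Gya75} and Sumner~\cite{Sum81} conjectured that every forest is forced.

For oriented graphs, the same statement with the chromatic number fails already for the directed path on four vertices (Kierstead and Trotter~\cite{KiTr92}).
It is more natural to use the {\it dichromatic number} $\dic(D)$ of Neumann-Lara~\cite{Neu82}. This is the least number of colours in a vertex colouring of $D$ without monochromatic directed cycles.
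A digraph is {\it $F$-free} if none of its induced subdigraphs is isomorphic to $F$.
There are oriented graphs with large dichromatic number whose underlying graphs have large girth~\cite{HaMo12}, so only oriented forests can be forced.
Aboulker, Charbit and Naserasr proposed the converse.

\begin{conjecture}[Aboulker, Charbit and Naserasr~\cite{ACN21}]\label{conj:ACN}
For every oriented forest $F$, the dichromatic number of $F$-free oriented graphs is bounded by a function of their clique number.
\end{conjecture}

The following two results settle it for the trees on at most four vertices.

\begin{theorem}[Chudnovsky, Scott and Seymour~\cite{CSS19}]
Conjecture~\ref{conj:ACN} holds for every oriented star.
\end{theorem}

\begin{theorem}[Cook et al.~\cite{CMPRS23}]
Conjecture~\ref{conj:ACN} holds for every orientation of the path on four vertices.
\end{theorem}

On the other hand, Conjecture~\ref{conj:ACN} has very recently been disproved, by a triangle-free construction~\cite{Counter}.
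It thus remains to determine the forests for which it is true, and triangle-free digraphs are the first class to understand.
Let $\T(F)$ be the class of triangle-free $F$-free oriented graphs, and let $\dic(\T(F))$ be the supremum of their dichromatic numbers.

\begin{problem}\label{prob:main}
For which oriented forests $F$ is $\dic(\T(F))$ finite?
\end{problem}

Aboulker, Aubian, Charbit and Thomass\'e~\cite{AACT} proved that $\dic(\T(F))\leq 382$ when $F$ is the directed path on six vertices.
Orientations of trees on five vertices are studied in~\cite{Five}, where the following conjecture is made.

\begin{conjecture}[{\cite[Conjecture~3]{Five}}]\label{conj:five}
$\dic(\T(F))$ is finite for every oriented forest $F$ on five vertices.
\end{conjecture}

In this paper, we prove Conjecture~\ref{conj:five}.

\begin{theorem}\label{thm:main}
Let $F$ be an oriented forest on at most five vertices. Then
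$$\dic(\T(F))\leq 36.$$
If $F$ is a tree, and is not an antidirected path on five vertices, then $\dic(\T(F))\leq 12$.
\end{theorem}

In particular, in any triangle-free counterexample to Conjecture~\ref{conj:ACN}, the excluded forest has at least six vertices.
Our proof is self-contained and deals with all orientations. It therefore also covers the individual cases treated in~\cite{CSS19,CMPRS23,AACT,Five}, for which boundedness is not claimed as new.
We do not treat larger clique numbers.

There are three trees on five vertices: the star, the path and the fork.
In Section~\ref{sec:most}, we find a single configuration that accounts for almost all their orientations. Up to reversing all arcs, it leaves only two forks and one path.
The two forks are the subject of Section~\ref{sec:forks}, and the path, which is antidirected, is that of Section~\ref{sec:anti}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:forests}.

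Several of our tools have a history.
Sorting vertices by their first neighbour in a sequence is a form of the gradings used by Chudnovsky, Scott and Seymour, in the work surveyed in~\cite{ScSe20}.
Handle decompositions and breadth-first levellings are classical. They were applied to the colouring of strong digraphs by Cohen, Havet, Lochet and Nisse~\cite{CHLN18}, among others.
The recolouring step in Claim~\ref{claim:minus} is a variant of the method of nice, or dipolar, sets~\cite{ACN21,CMPRS23}.
Neighbourhoods of well-chosen directed cycles, which we use in Section~\ref{sec:anti}, also play a central role in~\cite{CMPRS23,AACT}.

\section{Definitions}

All digraphs are finite {\it oriented graphs}, that is, orientations of simple graphs.
We write $u\ra v$ or $v\la u$ when $uv$ is an arc.
The words {\it adjacent}, {\it neighbour}, {\it stable} and {\it triangle-free} refer to the underlying graph.
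The sets of out-neighbours, in-neighbours and neighbours of $v$ are $N^+(v)$, $N^-(v)$ and $N(v)$.
For $\sigma\in\{+,-\}$, a {\it $\sigma$-neighbour} of $v$ is a member of $N^\sigma(v)$.
Two sets are {\it anticomplete} if they are disjoint and no arc joins them in either direction.

In a triangle-free digraph, every set $N(v)$ is stable. Hence two vertices at distance two along a path are never adjacent. We use this without mention when checking that a tree is induced.

The {\it converse} of a digraph is obtained by reversing all its arcs.
Reversal preserves the dichromatic number, so $\dic(\T(F))$ does not change when $F$ is replaced by its converse.

An oriented path is {\it antidirected} if each of its vertices is a source or a sink.
A {\it fork} is an orientation of the tree with vertices $a,b,c,\ell_1,\ell_2$ and edges $ab$, $bc$, $c\ell_1$, $c\ell_2$.
Its {\it centre} is $c$, its {\it stem} is the path $(c,b,a)$, and its {\it prongs} are $\ell_1$ and $\ell_2$.

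A {\it $k$-dicolouring} is a colouring with $k$ colours and no monochromatic directed cycle.
When $D$ is fixed and $X\subseteq V(D)$, we abbreviate $\dic(D[X])$ to $\dic(X)$. Clearly $\dic(X\cup Y)\leq\dic(X)+\dic(Y)$.
A digraph is {\it strong} if every vertex can reach every other by a directed path. The dichromatic number of a digraph is the largest dichromatic number of one of its strong components.

A digraph $D$ is {\it $k$-dicritical} if $\dic(D)=k$ and $\dic(D-v)<k$ for all $v$.
Every digraph with dichromatic number at least $k$ has a $k$-dicritical induced subdigraph.
A $k$-dicritical digraph is strong, and all its in-degrees and out-degrees are at least $k-1$. Indeed, otherwise a $(k-1)$-dicolouring of some $D-v$ could be extended, using a colour missing from $N^-(v)$ or from $N^+(v)$.

\section{Stars, and most paths and forks}\label{sec:most}

\subsection{Definitions and tools}

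\subsubsection{Rankings}\label{subsec:rank}

A {\it ranking} of a digraph $H$ is a map $r:V(H)\ra\mathbb{Z}$ that takes distinct values on adjacent vertices.
A vertex $y$ is {\it later} than $x$ if $r(y)>r(x)$.
A vertex is {\it $k$-rich} if it has at least $k$ later in-neighbours and at least $k$ later out-neighbours in $H$.

\begin{lemma}\label{lem:rich}
Let $H$ be a digraph with a ranking, and let $k\geq 1$.
\begin{itemize}
\item[(i)] If $\dic(H)>2k$, then $H$ has a $k$-rich vertex.
\item[(ii)] If $\dic(H)>2k+1$, then $H$ has $k$-rich vertices $y^-\ra x\ra y^+$ such that $y^-$ and $y^+$ are later than $x$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\sigma\in\{+,-\}$, let $Z^\sigma$ be the set of vertices with fewer than $k$ later $\sigma$-neighbours.
Colour $Z^\sigma$ greedily with $k$ colours, by decreasing rank, so that each vertex differs in colour from its later $\sigma$-neighbours in $Z^\sigma$.
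Then all monochromatic arcs decrease the rank (if $\sigma=+$), or all increase it (if $\sigma=-$). Hence $\dic(Z^\sigma)\leq k$.

The set $R$ of $k$-rich vertices therefore satisfies $\dic(R)\geq\dic(H)-2k$, which gives (i).
Under the hypothesis of (ii), $H[R]$ has a directed cycle. Let $x$ be a vertex of least rank on this cycle, and let $y^-$ and $y^+$ be its predecessor and successor.
\end{proof}

Our rankings arise as follows.
Let $D$ be triangle-free, and let $(v_0,\dots,v_n)$ be a sequence of vertices, possibly with repetitions, that contains a neighbour of every vertex of $D$.
The {\it rank} $r(x)$ of a vertex $x$ is the least $i$ such that $v_i$ is adjacent to $x$, and $v_{r(x)}$ is the {\it parent} of $x$.
Vertices of equal rank have a common neighbour, so they are not adjacent. Thus $r$ is a ranking of $D$ and of all its subdigraphs.

\subsubsection{Ordering a strong digraph}

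\begin{lemma}\label{lem:handle}
The vertices of a strong digraph can be listed as $v_1,\dots,v_n$ in such a way that, for every $i\geq 2$, the vertex $v_i$ has an out-neighbour $v_j$ with $j<i$ and an in-neighbour $v_{j'}$ with $j'\leq i+1$.
\end{lemma}
\begin{proof}
We build a handle decomposition and list each handle backwards.
Start with any vertex $v_1$. Suppose that the set $A$ of listed vertices is not the whole vertex set.
Take an arc $az_1$ leaving $A$, and a shortest directed path $z_1\ra\cdots\ra z_m\ra a'$ from $z_1$ to $A$.
Append $z_m,z_{m-1},\dots,z_1$ in this order.
The successor of each $z_j$ on the path is listed before $z_j$.
The in-neighbour $a$ of $z_1$ is listed before $z_1$, and for $j\geq 2$ the in-neighbour $z_{j-1}$ of $z_j$ is listed just after $z_j$.
\end{proof}

\subsection{An unavoidable configuration}

\begin{proposition}\label{prop:config}
Let $k\geq 1$, and let $D$ be a triangle-free digraph with $\dic(D)>4k+4$.
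Then there are a directed path $u\ra v\ra w\ra w'$, a set $Y$ anticomplete to $\{u,v,w,w'\}$, and a vertex $x\notin Y\cup\{u,v,w,w'\}$, such that:
\begin{itemize}
\item[(i)] $x$ is adjacent to $v$ and to none of $u,w,w'$;
\item[(ii)] there are $y^-,y^+\in Y$ with $y^-\ra x\ra y^+$;
\item[(iii)] each of $x,y^-,y^+$ has at least $k$ in-neighbours and at least $k$ out-neighbours in $Y$.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume that $D$ is strong.
Let $v_1,\dots,v_n$ be given by Lemma~\ref{lem:handle}, and let $v_0$ be an out-neighbour of $v_1$. Define ranks with respect to $(v_0,v_1,\dots,v_n)$.

The vertices of rank $0$ or $1$ form two stable sets.
Split the other vertices according to the parity of their rank. One of the two parts induces a digraph $H$ with $\dic(H)>2k+1$.
Let $y^-,x,y^+$ be given by Lemma~\ref{lem:rich}(ii) for $H$. Set $i=r(x)$, so that $i\geq 2$, and let $Y$ be the set of vertices of $H$ later than $x$.
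Then (ii) and (iii) hold. By parity, every vertex of $Y$ has rank at least $i+2$.

Let $v=v_i$. It has an in-neighbour $u$ of index at most $i+1$, and an out-neighbour $w=v_j$ with $1\leq j<i$.
In turn $w$ has an out-neighbour $w'$ of index less than $j$; if $j=1$ we take $w'=v_0$.
Since $D$ is oriented and triangle-free, $u,v,w,w'$ are distinct.

These four vertices have index at most $i+1$, so they have no neighbour in $Y$. In particular $x$ is not one of them.
Each of them is adjacent to another of them, so has rank at most $i+1$ and is not in $Y$.
Finally, $x$ is not adjacent to $w$ or $w'$ because $r(x)=i$, and it is not adjacent to $u$ because $D$ is triangle-free.
\end{proof}

The proposition gives no control over the direction of the arc between $v$ and $x$. Also, $u$ and $w'$ may be adjacent; we shall never use both.

\subsection{The trees it contains}

Let $F^+$ (resp.\ $F^-$) be the fork with stem $c\ra b\ra a$ in which both prongs are out-neighbours (resp.\ in-neighbours) of $c$.
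Let $A_5$ be the antidirected path $a_1\ra a_2\la a_3\ra a_4\la a_5$.

\begin{theorem}\label{thm:most}
Let $F$ be an oriented tree on five vertices that is not $F^+$, $F^-$, $A_5$ or the converse of one of these. Then $\dic(\T(F))\leq 12$.
\end{theorem}
\begin{proof}
Replacing $F$ by its converse if necessary, we may assume that $F$ falls into one of the five cases below.
Let $D$ be triangle-free with $\dic(D)>12$, and apply Proposition~\ref{prop:config} with $k=2$.
For all $q\in\{u,w\}$ and $y\in\{y^-,y^+\}$, the following trees are induced in $D$:
\begin{itemize}
\item[(a)] the path $(q,v,x,y,z)$, where $z$ is any neighbour of $y$ in $Y$;
\item[(b)] the path $(w',w,v,x,y)$;
\item[(c)] every fork with centre $x$, stem $(x,v,q)$ and prongs in $Y$;
\item[(d)] every fork with centre $y$, stem $(y,x,v)$ and prongs in $Y$;
\item[(e)] the fork with centre $v$, stem $(v,x,y)$ and prongs $u,w$.
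\end{itemize}
By choosing $q$, $y$ and $z$, we can prescribe the directions of the edges $qv$, $xy$ and $yz$. By (iii), we can also prescribe the directions of the prongs in (c) and (d).

\medskip
\noindent\underline{Case 1}: $F$ is a star.
By Lemma~\ref{lem:rich}(i), with any ranking, some vertex has four in-neighbours and four out-neighbours. It is the centre of an induced copy of $F$.

\medskip
\noindent\underline{Case 2}: $F$ is a path $(a_1,\dots,a_5)$ with $a_2\ra a_3\ra a_4$.
If $v\ra x$, use (a) with $(a_1,\dots,a_5)=(q,v,x,y^+,z)$.
If $x\ra v$, use (a) with $(a_5,\dots,a_1)=(q,v,x,y^-,z)$.

\medskip
\noindent\underline{Case 3}: $F$ is a path $(a_1,\dots,a_5)$ with $a_2\la a_3\ra a_4$.
As $F\neq A_5$, we may assume by symmetry that $a_2\ra a_1$.
If $v\ra x$, use (b) with $(a_1,\dots,a_5)=(w',w,v,x,y)$.
If $x\ra v$, use (a) with $(a_1,\dots,a_5)=(w,v,x,y^+,z)$.

\medskip
\noindent\underline{Case 4}: $F$ is a fork with stem $c\ra b\la a$.
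If $v\ra x$, use (d) with stem $(y^-,x,v)$.
If $x\ra v$, use (c) with stem $(x,v,u)$.

\medskip
\noindent\underline{Case 5}: $F$ is a fork with stem $c\ra b\ra a$.
As $F$ is neither $F^+$ nor $F^-$, one prong is an in-neighbour of $c$ and the other is an out-neighbour.
If $v\ra x$, use (e) with $y=y^+$.
If $x\ra v$, use (d) with stem $(y^-,x,v)$.
\end{proof}

\section{The two remaining forks}\label{sec:forks}

Both $F^+$ and $F^-$ are found in (d) when the arc between $x$ and its parent leaves $x$.
We now use the absence of the fork to build a sequence for which this is the case for almost every vertex.

\begin{theorem}\label{thm:forks}
$\dic(\T(F^\sigma))\leq 12$ for each $\sigma\in\{+,-\}$.
\end{theorem}
\begin{proof}
Suppose not. Then $\T(F^\sigma)$ contains a $13$-dicritical digraph $D$. It is strong, and all its in-degrees and out-degrees are at least $12$.
Since $D$ is triangle-free and $F^\sigma$-free, the following holds.
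\begin{equation}\label{eq:fork}
\mbox{If $c\ra b\ra a$, then at most one $\sigma$-neighbour of $c$ is not adjacent to $a$.}
\end{equation}

Given a set $S\subseteq V(D)$, we build a sequence as follows.
First list the vertices of $S$.
Then, as long as some untreated vertex $c$ has two distinct $\sigma$-neighbours in the sequence, {\it treat} $c$: append $c$, and then all its out-neighbours.
Repetitions are allowed, and a vertex may occur in the sequence before it is treated.
When the process stops, let $L$ be the set of listed vertices and $T$ the set of treated ones. Then:
\begin{itemize}
\item every vertex with two $\sigma$-neighbours in $L$ belongs to $T$;
\item if $c\in T$, then $\{c\}\cup N^+(c)\subseteq L$.
\end{itemize}
We call $S$ a {\it seed} if $T=V(D)$.

\begin{claim}\label{claim:seed}
If $S$ is a seed, then $\dic(D)\leq |S|+6$.
\end{claim}
\begin{subproof}
Every vertex is listed, so the sequence defines ranks and parents as in Section~\ref{subsec:rank}.
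The vertices with a neighbour in $S$ are covered by $|S|$ stable sets.
Among the other vertices, let $X^-$ consist of those that are in-neighbours of their parent, and $X^+$ of those that are out-neighbours of their parent.

Suppose that $\dic(X^-)>5$.
By Lemma~\ref{lem:rich}(ii), $D[X^-]$ has an arc $yx$ such that $y$ is $2$-rich and later than $x$.
Let $v$ be the parent of $x$, so that $y\ra x\ra v$.
The vertex $y$ has two $\sigma$-neighbours that are later than $x$, and therefore not adjacent to $v$. This contradicts~\eqref{eq:fork}. Hence $\dic(X^-)\leq 5$.

Now let $x\in X^+$, and let $v$ be its parent. The term of index $r(x)$ was appended during the treatment of some vertex $c$, so either $v=c$ or $c\ra v$.
Two $\sigma$-neighbours of $c$ were listed before that treatment.
By~\eqref{eq:fork}, every vertex that ends a directed path of length $2$ from $c$ is adjacent to one of them, and so has rank less than $r(x)$.
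This rules out $c\ra v\ra x$. Thus $v=c$, and every out-neighbour of $x$ has rank less than $r(x)$.
It follows that $D[X^+]$ is acyclic.
\end{subproof}

\begin{claim}\label{claim:plus}
If $\sigma=+$, there is a seed of size at most $6$.
\end{claim}
\begin{subproof}
Choose a vertex $\rho$ and two out-neighbours $s_1,s_2$ of $\rho$.
Let $S$ consist of $s_1$, $s_2$ and two out-neighbours of each. Then $\rho,s_1,s_2\in T$.
Let $M_i$ be the set of vertices whose shortest directed path to $\rho$ has length $i$. These levels cover $V(D)$, as $D$ is strong.
We show by induction that $M_i\subseteq T$. This holds for $i=0$.

Let $c\in M_1$. Apply~\eqref{eq:fork} to $c\ra\rho\ra s_1$ and to $c\ra\rho\ra s_2$. All but at most two out-neighbours of $c$ are adjacent to both $s_1$ and $s_2$.
Every such out-neighbour $\ell$ is in $L$. Indeed, either $\ell$ is an out-neighbour of $s_1$ or $s_2$, which are treated, or $\ell$ has the two out-neighbours $s_1,s_2\in L$ and is itself treated.
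Hence $c\in T$.

Let $c\in M_i$ with $i\geq 2$, and choose $c\ra b\ra a$ with $a\in M_{i-2}$.
By induction $a\in T$, so $N^+(a)\subseteq L$. Moreover $N^-(a)\subseteq M_0\cup\cdots\cup M_{i-1}\subseteq T\subseteq L$.
By~\eqref{eq:fork}, $c$ has two out-neighbours in $N(a)\subseteq L$, so $c\in T$.
\end{subproof}

\begin{claim}\label{claim:minus}
If $\sigma=-$, there is a seed of size $2$.
\end{claim}
\begin{subproof}
Let $S$ consist of two in-neighbours of some vertex, so that $T\neq\emptyset$.
We first prove that $N(a)\subseteq L$ for every $a\in T$.

Suppose that $X=N(a)\setminus L$ is not empty. As $N^+(a)\subseteq L$, we have $X\subseteq N^-(a)$.
Fix an out-neighbour $a'$ of $a$, and let $X'$ be the set of vertices of $N(a')$ that have an out-neighbour in $X$.
Since $D$ is triangle-free, $X$ and $X'$ are disjoint stable sets.

Let $x\in X$. By~\eqref{eq:fork} applied to $x\ra a\ra a'$, all but at most one of the in-neighbours of $x$ are in $N(a')$, and hence in $X'$.

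Let $z\in X'$, and choose $x\in X$ with $z\ra x$.
Since $x\notin L$, the vertex $z$ is untreated, so it has at most one in-neighbour in $L$.
By~\eqref{eq:fork} applied to $z\ra x\ra a$, it has at most one in-neighbour outside $N(a)$.
Its other in-neighbours are in $X$.

Thus every vertex of $X\cup X'$ has at most two in-neighbours outside $X\cup X'$.
Take a $12$-dicolouring of $D-(X\cup X')$.
Give each vertex of $X$ a colour from $\{1,2,3\}$, and each vertex of $X'$ a colour from $\{4,5,6\}$, avoiding the colours of its in-neighbours outside $X\cup X'$.
No vertex of $X\cup X'$ now has an in-neighbour of its own colour, so none lies on a monochromatic directed cycle.
This contradicts $\dic(D)=13$. Hence $N(a)\subseteq L$.

Now let $a\in T$ and $b\ra a$. By~\eqref{eq:fork}, every in-neighbour $c$ of $b$ has two in-neighbours in $N(a)\subseteq L$, and so $c\in T\subseteq L$.
Consequently $b\in T$.
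So the non-empty set $T$ is closed under taking in-neighbours. Since $D$ is strong, $T=V(D)$.
\end{subproof}

By Claims~\ref{claim:seed}, \ref{claim:plus} and~\ref{claim:minus}, we have $\dic(D)\leq 12$, a contradiction.
\end{proof}

\section{The antidirected path}\label{sec:anti}

\subsection{Sets dominated by a stable set}

A family of sets is {\it laminar} if any two of its members are disjoint or nested.
The ground set of a finite laminar family has a linear order in which every member is an interval. To obtain one, order each maximal proper member recursively, concatenate these orders, and put the remaining elements last.

\begin{lemma}\label{lem:laminar}
Let $D\in\T(A_5)$, let $Q$ be a stable set, and let $X\subseteq V(D)\setminus Q$.
If every vertex of $X$ has an in-neighbour in $Q$ and no out-neighbour in $Q$, then $\dic(X)\leq 2$.
\end{lemma}
\begin{proof}
For $x\in X$, set $I(x)=N(x)\cap Q$. This is a non-empty set of in-neighbours of $x$.

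If two vertices $x,y\in X$ have a common in-neighbour $c$ in $D$, then $I(x)$ and $I(y)$ are nested.
Otherwise, take $p\in I(x)\setminus I(y)$ and $p'\in I(y)\setminus I(x)$. Neither is equal to $c$, and $p\ra x\la c\ra y\la p'$ is an induced $A_5$.
In particular, the sets $I(x)$ form a laminar family. Order $Q$ so that they are all intervals.

Let $v\in X$ have an out-neighbour in $X$.
The sets $I(x)$ with $x\in N^+(v)\cap X$ form a chain. As $D$ is triangle-free, the largest of them is disjoint from $I(v)$.
So either they all lie to the left of $I(v)$, or they all lie to its right.
Colour $v$ with $1$ in the first case and with $2$ in the second, and colour the remaining vertices of $X$ with $1$.
The least element of $I(\cdot)$ strictly decreases along arcs of colour $1$, and strictly increases along arcs of colour $2$. Hence no directed cycle is monochromatic.
\end{proof}

\subsection{Neighbours of induced directed cycles}

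A {\it cycle set} is a set $P$ of vertices such that every vertex of $D[P]$ has in-degree and out-degree exactly $1$.
In other words, $D[P]$ is a disjoint union of directed cycles with no other arcs. We allow $P=\emptyset$.
For $z\in P$, we denote by $z^-$ its in-neighbour in $P$.
Distances between vertices of $P$ are measured in the underlying graph of $D[P]$.

\begin{lemma}\label{lem:window}
Let $P$ be a cycle set of $D\in\T(A_5)$, and let $x\notin P$.
Any two distinct out-neighbours of $x$ in $P$ are at distance $2$.
\end{lemma}
\begin{proof}
Let $s,t\in P$ be distinct out-neighbours of $x$. They are not adjacent, so
$$s^-\ra s\la x\ra t\la t^-$$
is a path on five distinct vertices. It is not induced.
The only out-neighbours of $s^-$ and $t^-$ in $P$ are $s$ and $t$ respectively, so the only possible chords are $t\ra s^-$ and $s\ra t^-$.
In both cases $s$ and $t$ are at distance $2$.
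\end{proof}

\begin{theorem}\label{thm:anti}
$\dic(\T(A_5))\leq 36$.
\end{theorem}
\begin{proof}
Let $D\in\T(A_5)$, and let $P$ be an inclusion-wise maximal cycle set. We partition $V(D)\setminus P$ into three sets:
\begin{align*}
V_0&=\{x\notin P\mid x\mbox{ has no neighbour in }P\};\\
V_1&=\{x\notin P\mid x\mbox{ has an in-neighbour but no out-neighbour in }P\};\\
V_2&=\{x\notin P\mid x\mbox{ has an out-neighbour in }P\}.
\end{align*}

\begin{claim}\label{claim:V0}
$\dic(P\cup V_0)\leq 2$.
\end{claim}
\begin{subproof}
A shortest directed cycle of $D[V_0]$ would be induced, and could be added to $P$. So $D[V_0]$ is acyclic.
The claim follows, since $\dic(P)\leq 2$ and $P$ is anticomplete to $V_0$.
\end{subproof}

\begin{claim}\label{claim:V1}
$\dic(V_1)\leq 6$.
\end{claim}
\begin{subproof}
Partition $P$ into three stable sets. For each of them, say $Q$, apply Lemma~\ref{lem:laminar} to the vertices of $V_1$ that have an in-neighbour in $Q$.
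\end{subproof}

\begin{claim}\label{claim:V2}
$\dic(V_2)\leq 28$.
\end{claim}
\begin{subproof}
For each $x\in V_2$, fix an out-neighbour $z_x\in P$.
Each vertex of $P$ is within distance $3$ of at most six others. So $P$ can be greedily partitioned into seven classes, in each of which distinct vertices are at distance at least $4$.
Let $Z$ be one of these classes, and set
$$Q=\{z^-\mid z\in Z\}\qquad\mbox{and}\qquad X=\{x\in V_2\mid z_x\in Z\}.$$
It suffices to show that $\dic(X)\leq 4$. Note that $Q$ is stable and disjoint from $Z$.

Let $x\in X$. We show that $z_x$ is its only out-neighbour in $Z\cup Q$.
By Lemma~\ref{lem:window}, it has no other out-neighbour in $Z$.
Suppose that $x\ra z^-$ for some $z\in Z$. By the same lemma $z^-$ is at distance $2$ from $z_x$. So $z$ is at distance at most $3$ from $z_x$, which forces $z=z_x$. But then $x,z^-,z$ form a triangle.

Partition $X$ as follows. The set $X_1$ consists of the vertices with an in-neighbour in $Q$. The set $X_2$ consists of the other vertices with an in-neighbour in $Z$. The set $X_3$ is the rest.
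By Lemma~\ref{lem:laminar}, $\dic(X_1)\leq 2$.
By the previous paragraph, $X_2\cup X_3$ is anticomplete to $Q$, and the only neighbour in $Z$ of a vertex $x\in X_3$ is $z_x$.

Suppose that $x\ra y$ with $x\in X_2\cup X_3$ and $y\in X_2$. Let $u\in Z$ be an in-neighbour of $y$.
As $D$ is triangle-free, $u\neq z_x$, so $u$ is at distance at least $4$ from $z_x$. Then
$$z_x^-\ra z_x\la x\ra y\la u$$
is an induced $A_5$, a contradiction.
Hence no vertex of $X_2$ lies on a directed cycle of $D[X_2\cup X_3]$, and it remains to prove that $\dic(X_3)\leq 2$.

Let $x,x'\in X_3$ be distinct in-neighbours of a vertex $y\in X_3$. The path
$$z_x^-\ra z_x\la x\ra y\la x'$$
is not induced, and its only possible chord joins $z_x$ and $x'$. Therefore $z_{x'}=z_x$.
So if $y\in X_3$ has in-neighbours in $X_3$, there is a vertex $f(y)\in Z$ such that $z_x=f(y)$ for all these in-neighbours $x$. Since $D$ is triangle-free, $f(y)\neq z_y$.

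Order $Z$ linearly. Colour $y\in X_3$ with $1$ if $f(y)$ is defined and $f(y)<z_y$, and with $2$ otherwise.
An arc $xy$ with both ends of colour $1$ satisfies $z_x<z_y$, and one with both ends of colour $2$ satisfies $z_x>z_y$.
This is a $2$-dicolouring of $D[X_3]$.
\end{subproof}

Claims~\ref{claim:V0}, \ref{claim:V1} and~\ref{claim:V2} give $\dic(D)\leq 2+6+28=36$.
\end{proof}

\section{Forests}\label{sec:forests}

The passage from trees to forests is standard. Let $F_1+F_2$ denote the disjoint union of $F_1$ and $F_2$.

\begin{lemma}\label{lem:union}
$\dic(\T(F_1+F_2))\leq\max\{\dic(\T(F_1)),\ |V(F_1)|+\dic(\T(F_2))\}$.
\end{lemma}
\begin{proof}
Let $D\in\T(F_1+F_2)$. We may assume that some set $S$ induces a copy of $F_1$.
For each $s\in S$, the set $\{s\}\cup N(s)$ induces an oriented star, which is acyclic.
Deleting these $|S|$ sets leaves an $F_2$-free digraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
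For trees on five vertices, the result follows from Theorems~\ref{thm:most}, \ref{thm:forks} and~\ref{thm:anti}, by taking converses where needed.
Every oriented tree $F$ on at most four vertices is an induced subdigraph of a fork or of an oriented star on five vertices, so $\dic(\T(F))\leq 12$.
Finally, if $F$ is disconnected, then each of its components has at most four vertices, and repeated use of Lemma~\ref{lem:union} gives $\dic(\T(F))\leq 4+12$.
\end{proof}

\section{Further research}

Proposition~\ref{prop:config} answers Problem~\ref{prob:main} for some larger trees as well.
For instance, Case~4 of Theorem~\ref{thm:most} works unchanged with $k$ prongs instead of two, and gives the bound $4k+4$.
In view of~\cite{Counter}, however, Theorem~\ref{thm:main} cannot be extended to all forests.

\begin{problem}
What is the least order of an oriented forest $F$ with $\dic(\T(F))=+\infty$? Is it six?
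\end{problem}

Our arguments rely on triangle-freeness, which makes every path on three vertices induced. We do not know whether this hypothesis can be weakened.

\begin{problem}
Does Conjecture~\ref{conj:ACN} hold, for every clique number, for all oriented forests on five vertices?
\end{problem}

\end{document}
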